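# Ropelength-critical unknots

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the round circle is not the only ropelength-critical unknot. For every large $L$ there are at least $e^{\alpha\sqrt L}$ critical unknots with ropelength between $4L/5$ and $L$, where $\alpha>0$ is a constant. The space of unknots of ropelength at most $L$ has cohomology of at least this dimension. So Hatcher's contraction of the space of unknots cannot be carried out without increasing ropelength. Tangent-point energies of large exponent also have non-round critical unknots.

## 1. Introduction

A *knot* is a $C^1$ embedded closed curve in $\mathbb R^3$. Its *thickness* $\tau$ is its reach, the radius of its largest embedded normal tube. Its *ropelength* is $\operatorname{Rop}=\operatorname{Len}/\tau$. A knot with $\tau>0$ is *critical* if no smooth vector field $\xi$ on $\mathbb R^3$ decreases its ropelength to first order:

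$$\delta_\xi \operatorname{Len}\ \ge\ \operatorname{Rop}\cdot\,\delta_\xi\tau\qquad\text{for all }\xi. \tag{1}$$

Here $\delta_\xi$ is the one-sided derivative along the flow of $\xi$. Condition (1) gives strong criticality in the sense of [CFKS, CEFM].

### The problem and previous results

By Hatcher's proof of the Smale conjecture [H], the space of unknots deforms onto the space of round circles. It has long been hoped that the gradient flow of a natural energy realizes this deformation [FHW]. For ropelength the first question is:

*Is there a ropelength-critical unknot other than the round circle?*

The question is raised by Cantarella, Ellis, Fu and Mastin [CEFM] and by Kusner and Kusner [KK]. Pierański, Przybył and Stasiak [PPS] found numerical evidence that the answer is yes. To my knowledge, all earlier theorems concern other objects.

- **Links.** Coward and Hass [CH], Kusner and Kusner [KK], and Ayala and Hass [AH] found links and unlinks that are stuck under thick isotopy. Bauermeister [Ba] did so for the Gehring problem.
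- **Other models.** Ayala [A] treats unknots whose tube is thinner than their curvature bound allows. Nabutovsky [N] treats thick hyperspheres in high dimensions.
- **Nontrivial knots.** Minimizing ropelength over a symmetric isotopy class gives a critical knot [CEFM]. See [GM, BGRM] for other energies.

For the unknot, minimizing over a symmetric isotopy class returns the circle, because symmetric unknots can be untangled symmetrically [FL]. The authors of [CEFM] leave open whether symmetric criticality can nevertheless find new critical unknots. We show that it can.

### Results

Let $\mathcal U$ be the space of unit-speed unknots $\gamma:\mathbb R/\mathbb Z\to\mathbb R^3$ with centroid $0$, in the $C^1$ topology. Put $\mathcal U(L)=\{\gamma\in\mathcal U:\operatorname{Rop}(\gamma)\le L\}$.

Given $n\ge3$, let $R$ be the rotation by $2\pi/n$ about the $z$-axis. A knot with $\gamma(t+1/n)=R\gamma(t)$ misses the axis, because it is embedded. Call such a knot *symmetric* if it also has winding number $1$ about the axis. The symmetric unknots form a closed subset $\mathcal S=\mathcal S_n$ of $\mathcal U$.

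**Theorem 1.** *There is $\alpha>0$ such that for every sufficiently large $L$ there is an odd prime $n$ with the following properties.*

(a) *$\mathcal S_n$ contains at least $e^{\alpha\sqrt L}$ pairwise non-similar ropelength-critical unknots with ropelength in $[4L/5,\,L]$.*

(b) *Each of them is a local minimizer of ropelength in $\mathcal S_n$. Every path in $\mathcal S_n$ from one of them to a round circle contains a knot of ropelength greater than $5L/4$.*

(c) *In Čech cohomology, $\sum_i\dim\check H^i(\mathcal U(L);\mathbb F_n)\ge e^{\alpha\sqrt L}$.*

Criticality in (a) is with respect to all variations. Part (c) concerns all unknots, with no symmetry assumed.

**Corollary 2.** *For every sufficiently large $L$, the space $\mathcal U(L)$ cannot be deformed within itself into the round circles. In particular, no continuous procedure untangles all unknots without ever increasing ropelength.*

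The tangent-point energies $E_q$ are defined in Section 7.

**Theorem 3.** *For every $N$ there is $q_0$ such that, for all $q\ge q_0$, the energy $E_q$ has at least $N$ pairwise non-similar, non-round critical unknots.*

The term "Gordian unknot" is used in [CEFM] for a non-round critical unknot. Other authors reserve it for an unknot that no isotopy preserving length and thickness can untangle. **We do not settle that stronger question.** Our unknots are shown to be local minimizers only among symmetric curves. Our results also do not cover the Möbius energy.

### The idea

Take $n$ large and $\tau=1$, and project a symmetric knot to the $(r,z)$ half-plane. A double point of the projection puts $2n$ strands through one horizontal circle, which forces $r\ge 2n/\pi$. A triple point forces $r\ge3n/\pi$.

We build an unknot near radius $2n/\pi$ whose projection cannot be simplified without creating a triple point. To pass that triple point, the whole knot must move out to radius about $3n/\pi$. The knot runs far back and forth in the angular direction, so this move costs a definite fraction of its length.

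## 2. Facts about thickness

For distinct points $x,y$ of a knot, with unit tangent $T_x$ at $x$, put

$$\kappa(x,y)=\frac{2\operatorname{dist}(y-x,\ \mathbb R T_x)}{|y-x|^2}.$$

We use three standard facts.

- **(F1)** $1/\tau=\sup_{x\ne y}\kappa(x,y)$ [Fe, Theorem 4.18].
- **(F2)** Knot type is locally constant in the $C^1$ topology, and each $\mathcal U(L)$ is compact [CKS]. In particular, $\operatorname{Rop}$ is lower semicontinuous.
- **(F3)** If $\tau>0$, then $\delta_\xi\tau$ exists and is positively homogeneous and superadditive in $\xi$ [CFKS; see CEFM, §2].

Normalizing a knot means rescaling it, translating it, and reparametrizing it by arclength. This is continuous in $C^1$ and preserves symmetry, so we do it without comment.

The next lemma is the symmetric criticality principle of [CEFM].

**Lemma 4.** *A local minimizer of $\operatorname{Rop}$ in $\mathcal S$ with finite ropelength satisfies (1).*

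*Proof.* Let $\bar\xi$ be the average of $\xi$ over the powers of $R$. Its flow preserves symmetry, so (1) holds for $\bar\xi$. By invariance and (F3),

$$\delta_\xi\operatorname{Len}=\delta_{\bar\xi}\operatorname{Len}\ge\operatorname{Rop}\cdot\,\delta_{\bar\xi}\tau\ge\operatorname{Rop}\cdot\,\delta_\xi\tau.\qquad\square$$

We also need a property of reach that goes back to Federer.

**Lemma 5.** *A knot with $\tau\ge1$ meets every closed ball of radius less than $1$ in a connected or empty set.*

*Proof.* Suppose the intersection is a disjoint union of two nonempty compact sets. In these sets choose points $x$ and $y$, respectively, nearest to the centre $o$. Both are local minima of the distance to $o$ along the knot. Hence $o-x\perp T_x$ and $o-y\perp T_y$. By (F1),

$$|y-x|^2=\langle y-x,o-x\rangle+\langle x-y,o-y\rangle\le\tfrac12\big(|o-x|+|o-y|\big)\,|y-x|^2<|y-x|^2 .$$

This is a contradiction. $\square$

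## 3. A word that changes only at triple points

From now on $W$ and $n$ are integers with

$$W\ge1000,\qquad n\ge1000\,W. \tag{2}$$

Let $\gamma$ be symmetric. For $u\in\mathbb R$ write $\gamma(u/n)$ in cylindrical coordinates $(r,\theta,z)$, with $\theta$ continuous in $u$. Define the *shadow* $c(u)=(r,z)$ and the *phase* $\varphi(u)=n\theta/2\pi$. Then

$$c(u+1)=c(u),\qquad \varphi(u+1)=\varphi(u)+1 .$$

Conversely, any such pair with $r>0$ defines an $R$-equivariant closed curve. That curve is injective exactly when

$$c(s)=c(t)\ \text{ and }\ \varphi(t)-\varphi(s)\in\mathbb Z\quad\Longrightarrow\quad t-s\in\mathbb Z. \tag{3}$$

For $k\in\{4,12,W\}$, a *$k$-crossing* is a pair $(s,t)$ with

$$s\le t\le s+1,\qquad c(s)=c(t),\qquad k\le\varphi(t)-\varphi(s)\le k+1 .$$

All four inequalities are automatically strict. Indeed, $t=s$ and $t=s+1$ give phase differences $0$ and $1$, and then (3) excludes integer phase differences.

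Let $S_k\subset\mathbb R$ be the closed periodic set of first coordinates of $k$-crossings. We say that $\gamma$ *has a triple point* if two of the sets $S_4,S_{12},S_W$ intersect. Having a $W$-crossing and having a triple point are both closed conditions on $\mathcal S$.

Suppose $\gamma$ has no triple point. Call $s$ *free* if it lies in no $S_k$. A maximum point $s_0$ of the periodic function $\varphi(s)-s$ is free, since $\varphi(t)-\varphi(s_0)\le t-s_0$ for all $t$.

The sets $S_k$ are at positive distance from each other. So in each period only finitely many intervals of free points have their two ends in different sets $S_k$. Choosing a point in each such interval gives free points

$$s_0<s_1<\dots<s_p=s_0+1$$

such that each $[s_{i-1},s_i]$ meets at most one $S_k$.

For any partition with these properties, put

$$\Omega_{ik}=\{(s,t):\ s_{i-1}<s<s_i,\ \ s<t<s+1,\ \ k<\varphi(t)-\varphi(s)<k+1\}.$$

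The map $F(s,t)=c(t)-c(s)\in\mathbb R^2$ has no zero on the boundary of this bounded open set. So the Brouwer degree $d_{ik}=\deg(F,\Omega_{ik},0)$ is defined. For each $i$, it is nonzero for at most one $k$.

The *word* $\omega(\gamma)$ is the conjugacy class of

$$\prod_{i=1}^p a_4^{\,d_{i,4}}\,a_{12}^{\,d_{i,12}}\,a_W^{\,d_{i,W}}$$

in the free group on $a_4,a_{12},a_W$. For a generic shadow, it lists the $k$-crossings in order along the curve, with their signs.

This construction is in the spirit of invariants of doodles and of plane curves without triple points [FT, V], and of the free-group invariants in [KM]. Labelling crossings in a solid torus by winding numbers goes back to Fiedler [Fi].

**Lemma 6.** *The word is well defined and locally constant on the open set of knots in $\mathcal S$ without triple points.*

*Proof.* Extend partitions periodically, so that any two have a common refinement. By additivity of degree, refining only splits a power of a generator into two powers with the same product. Changing the starting point conjugates the product. So $\omega(\gamma)$ is well defined.

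Fix a partition for $\gamma$. Choose open sets $V_{ik}$ with $\overline{V_{ik}}\subset\Omega_{ik}$ that contain all zeros of $F$ in $\Omega_{ik}$. Let $\tilde\gamma$ be close to $\gamma$. By compactness, every $k$-crossing of $\tilde\gamma$ is close to a $k$-crossing of $\gamma$. Hence the same partition works for $\tilde\gamma$.

Moreover, $\overline{V_{ik}}\subset\tilde\Omega_{ik}$, and $V_{ik}$ contains all zeros of $\tilde F$ in $\tilde\Omega_{ik}$. Since $\tilde F$ is uniformly close to $F$, excision and homotopy invariance give $\tilde d_{ik}=d_{ik}$. $\square$

A symmetric round circle has no $k$-crossings, so its word is trivial.

## 4. Triple points are expensive

**Lemma 7.** *If $\gamma\in\mathcal S$ has a $W$-crossing, then $\operatorname{Rop}(\gamma)>7.9\,nW$. If it also has a triple point, then $\operatorname{Rop}(\gamma)>11.9\,nW$.*

*Proof.* We may assume $\tau>0$. Rescale so that $\tau=1$, and write $\operatorname{Rop}(\gamma)=\operatorname{Len}(\gamma)=n\ell$. Put $j=2$ in the first case and $j=3$ in the second.

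There are parameters $u_1<\dots<u_j<u_1+1$ with a common shadow $(r_0,z_0)$ whose phases differ pairwise by more than $3$. Their integer translates give $jn$ distinct points of the knot on one horizontal circle of radius $r_0$. Two of these points, $x$ and $y$, subtend an angle of at most $2\pi/(jn)$. They come from different $u_i$.

*We claim that $|x-y|\ge2$.* Suppose not, and let $B$ be the closed ball with diameter $xy$. By Lemma 5, $B$ contains an arc of the knot joining $x$ and $y$, say the arc $a\le u\le b$.

Since $|Rx-x|=|Ry-y|>|x-y|$, neither $Rx$ nor $Ry$ lies in $B$. Thus $b-a<1$. After an integer translation, $a=u_i$ and $b\in\{u_{i'},u_{i'}+1\}$ for some $i'\ne i$. Therefore $|\varphi(b)-\varphi(a)|>2$.

On the other hand, $B$ lies in an open half-space whose boundary contains the axis. So the net change of $\theta$ along the arc is, up to sign, the angle subtended by $x$ and $y$. This gives $|\varphi(b)-\varphi(a)|\le1/j$, a contradiction. The claim follows.

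Now $2\le|x-y|\le2\pi r_0/(jn)$, so $r_0\ge jn/\pi$. The shadow is a closed curve of length at most $\ell$, so $r\ge jn/\pi-\ell/2$ everywhere.

Let $(s,t)$ be a $W$-crossing. The phase rises by more than $W$ on $[s,t]$ and falls by more than $W-1$ on $[t,s+1]$. Since $\ell\ge\int r\,|d\theta|$ over one period,

$$\ell\ \ge\ \frac{2\pi}{n}\,(2W-1)\Big(\frac{jn}{\pi}-\frac\ell2\Big).$$

Using (2), we obtain

$$\ell\ \ge\ \frac{2j\,(2W-1)}{1+\pi(2W-1)/n}\ >\ 3.97\,jW.\qquad\square$$

## 5. Short unknots with prescribed words

Put $X=a_4a_{12}a_4^{-1}a_{12}^{-1}$ and $Y=a_4a_Wa_4^{-1}a_W^{-1}$. We allow ourselves to reverse the sign convention for any of the three generators, once and for all.

**Proposition 8.** *There is $\varepsilon>0$ such that the following holds for all sufficiently large $W$ and all $n\ge1000W$. Let $w$ be a product of $m=\lfloor\varepsilon W\rfloor$ factors, each equal to $X$ or $Y$. Then some $\gamma\in\mathcal S$ without triple points has $\omega(\gamma)=[w]$ and $\operatorname{Rop}(\gamma)\le9.4\,nW$.*

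*Proof.* We draw the shadow in an $(x,y)$-plane. In Step 3 it is dilated and placed in the half-plane $r>0$, which does not affect Steps 1 and 2.

**Step 1: a simple shadow.** Take four *lanes* $\Lambda_i=[0,m]\times\{i\}$, for $i=0,1,2,3$. Join them, outside the strip $0<x<m$, into a smooth simple closed curve:

- join $\Lambda_0$ to $\Lambda_1$ on the right by a cap of fixed shape;
- join $\Lambda_1$ to $\Lambda_2$ on the left by a cap of fixed shape;
- join $\Lambda_2$ to $\Lambda_3$ on the right by a long hairpin;
- join $\Lambda_3$ to $\Lambda_0$ on the left by a long hairpin enclosing the left cap.

A hairpin consists of two horizontal segments and a cap of fixed shape.

```
 +-----------------=====lane 3=====-----------------+
 |              +--=====lane 2=====-----------------+
 |              +--=====lane 1=====--+
 +-----------------=====lane 0=====--+
```

Traverse the lanes in the order $0,1,2,3$ and give them the constant phases

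$$p_0=0,\qquad p_1=4+\tfrac14,\qquad p_2=12+\tfrac12,\qquad p_3=W+\tfrac34 .$$

Interpolate smoothly along the connecting arcs, ending with phase $1$ on returning to $\Lambda_0$.

The resulting symmetric knot is an unknot. Indeed, the shadow is simple, so (3) holds for every phase function. We may therefore deform $\varphi$ linearly to $\varphi(u)=u$. For that phase, (3) holds for every shadow. Shrinking $c$ linearly to a point then gives a round circle.

**Step 2: weaving the lanes.** Keep $\Lambda_0$ straight. Replace the other lanes by smooth graphs $y=f_i(x)$, with $f_i=i$ near integer values of $x$.

Over $[\nu-1,\nu]$ use one of two fixed patterns, according to the $\nu$-th factor of $w$. Let $i=2$ if that factor is $X$, and $i=3$ if it is $Y$. As $x$ increases, make these four transitions in disjoint intervals:

$$f_1:\ 1\to-1,\qquad f_i:\ i\to-i,\qquad f_1:\ -1\to1,\qquad f_i:\ -i\to i .$$

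In the interior of each transition, the moving function has nonzero derivative and the others are constant. So the new shadow has only transverse double points.

The phases $p_i$ are distinct modulo $1$. Hence (3) holds throughout the linear homotopy from the straight lanes to the woven ones, and the knot is still an unknot.

At each double point the phase difference is $\frac14$, $\frac12$ or $\frac34$ modulo $1$. Add to the phase of one branch a bump of height $0$ or $\pm\frac14$, supported near the double point and constant on a smaller neighbourhood. Choose the height so that the difference lies in $\mathbb Z+\frac12$ and keeps its integer part. This is again an isotopy. Use the same bumps in every copy of a pattern.

We now read off the word. Consider a double point $(s,t)$ with $s<t<s+1$, where $s$ is on $\Lambda_i$ and $t$ is on $\Lambda_j$.

- If $i>j$, the phase difference is negative.
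- If $0<i<j$, its integer part is $8$, $W-4$ or $W-12$.
- If $i=0$, its integer part is $4$, $12$ or $W$, for $j=1,2,3$ respectively.

Only the last case gives $k$-crossings, and there is no triple point. For each $j$, the downward transitions of $f_j$ all have the same local degree $\pm1$, and the upward transitions have the opposite degree. These signs do not depend on $w$. With the appropriate sign conventions, the word is $[w]$.

**Step 3: choosing the scale.** Put $h=4.02$ and $\delta=10^{-3}$. Dilate the plane curve by a large constant $\lambda$, independent of $W$, $n$ and $w$. Parametrize the result $c$ by planar arclength $\sigma$, with period $P$. Put $v=h\varphi$, so that $v(\sigma+P)=v(\sigma)+h$.

Choose each hairpin to have length $hW/\sqrt3+\lambda$ after dilation. The net change of $v$ along a hairpin has size less than $hW$. So on the hairpins we can take $v$ constant near the ends, with $|v'|\le\sqrt3$ and $|v''|=O(1/\lambda)$. Everywhere else the phase consists of finitely many fixed shapes.

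For $\lambda$ large enough, we then have:

(i) $|c''|\le\delta$, $\ |v''|\le\delta$, and $|v'|\le\sqrt3$.

(ii) If $|c(\tilde\sigma)-c(\sigma)|\le2$, then either $\tilde\sigma-\sigma\in P\mathbb Z+[-3,3]$, or $v(\tilde\sigma)-v(\sigma)\in h(\mathbb Z+\frac12)$.

To see (ii), note that the undilated curve is assembled from finitely many fixed shapes and from horizontal segments at integer heights. So there is $\eta>0$, independent of $W$ and $w$, with the following property. Two points at distance at most $\eta$ are either joined by an arc of length at most $3/2$ times their distance, or lie on the two constant-phase branches at a double point. Take $\lambda\ge2/\eta$.

Put $\rho=hn/2\pi$. Place the dilated shadow in the half-plane with its $x$-direction along the axis and with $\rho\le r\le\rho+O(\lambda)$. The angle is $\theta=v/\rho$. Call the resulting space curve $\Gamma(\sigma)$.

By (i), for large $W$ and hence large $\rho$,

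$$1\le|\Gamma'|=\sqrt{1+(r/\rho)^2\,v'^2}\le 2r/\rho,\qquad |\Gamma''|\le3\delta. \tag{4}$$

**Step 4: the thickness is at least $1$.** By (F1) it suffices to show $\kappa\le1$. This is automatic for two points at distance at least $2$.

Take two distinct points $\Gamma(\sigma),\Gamma(\tilde\sigma)$ at distance less than $2$. Choose their parameters so that $|\Delta\theta|\le\pi$, where $\Delta$ denotes the difference between the values at $\tilde\sigma$ and $\sigma$. The squared distance is

$$|\Delta c|^2+4\,r(\sigma)\,r(\tilde\sigma)\sin^2\!\big(\Delta v/2\rho\big).$$

Since $r\ge\rho$ and $\rho$ is large, this gives

$$|\Delta c|<2,\qquad |(\Delta c,\Delta v)|<2.001. \tag{5}$$

In particular $|\Delta v|<h/2$, so the second alternative in (ii) fails. Thus $\tilde\sigma=\sigma+jP+u$ with $j\in\mathbb Z$ and $|u|\le3$. By (i) and Taylor's formula,

$$\big|(\Delta c,\Delta v)-u\,(c'(\sigma),v'(\sigma))-(0,jh)\big|\le7\delta .$$

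The distance from $(0,jh)$ to the line spanned by $(c',v')$ is

$$\frac{|j|\,h}{\sqrt{1+v'^2}}\ \ge\ 2.01\,|j| .$$

Since $2.01-7\delta>2.001$, inequality (5) forces $j=0$.

So $\tilde\sigma=\sigma+u$ with $|u|\le 3$. By (4), the chord has length at least $|u|/2$, and its component normal to $\Gamma'(\sigma)$ is at most $3\delta u^2/2$. Therefore $\kappa\le12\delta<1$.

**Step 5: the length.** For an absolute constant $C$ we have $P\le2hW/\sqrt3+C\lambda(m+1)$. By (4), as $W\to\infty$,

$$\frac{\operatorname{Len}(\Gamma)}n\ \le\ (1+o(1))\Big(\frac{4h}{\sqrt3}\,W+2C\lambda(m+1)\Big).$$

Here $4h/\sqrt3<9.29$. Choose $\varepsilon$ with $2C\lambda\varepsilon\le0.1$. Then $\operatorname{Rop}(\Gamma)\le\operatorname{Len}(\Gamma)\le9.4\,nW$ for large $W$. $\square$

## 6. Proofs of Theorem 1 and Corollary 2

**Parameters.** Given a large $L$, use Bertrand's postulate to choose a prime $n\in[11\sqrt L,\,22\sqrt L]$. Put $W=\lfloor L/(9.4\,n)\rfloor$. Then (2) holds, $W\ge\sqrt L/207-1$, and

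$$9.4\,nW\le L\le9.5\,nW. \tag{6}$$

Consider the $2^m-1$ words of Proposition 8 that contain a factor $Y$. They are distinct, cyclically reduced, and of length $4m$. Conjugate cyclically reduced words differ by a cyclic permutation. So these words represent a set $\mathcal W$ of at least $(2^m-1)/(4m)$ conjugacy classes.

No class in $\mathcal W$ meets the subgroup $\langle a_4,a_{12}\rangle$. Hence every knot whose word lies in $\mathcal W$ has a $W$-crossing.

**Trapping regions.** For $\omega\in\mathcal W$ and $9.4\,nW\le M\le11.9\,nW$, put

$$\mathcal C_\omega(M)=\{\gamma\in\mathcal S\cap\mathcal U(M):\ \gamma\text{ has no triple point and }\omega(\gamma)=\omega\}.$$

This set is nonempty by Proposition 8. It is open in $\mathcal S\cap\mathcal U(M)$ by Lemma 6.

It is also closed. A limit of its members has a $W$-crossing and ropelength at most $M$. By Lemma 7 the limit has no triple point, and then by Lemma 6 its word is $\omega$. By (F2), $\mathcal C_\omega(M)$ is therefore compact.

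**Proof of (a) and (b).** Let $\gamma_\omega$ minimize ropelength on $\mathcal C_\omega(L)$. Any nearby symmetric knot of smaller ropelength would also lie in $\mathcal C_\omega(L)$. So $\gamma_\omega$ is a local minimizer in $\mathcal S$, and it is critical by Lemma 4. By Lemma 7 and (6),

$$4L/5<7.9\,nW<\operatorname{Rop}(\gamma_\omega)\le L .$$

A path in $\mathcal S\cap\mathcal U(11.9\,nW)$ starting at $\gamma_\omega$ stays in $\mathcal C_\omega(11.9\,nW)$, which contains no round circle. Since $11.9\,nW>5L/4$, this proves (b).

It remains to count the knots $\gamma_\omega$ up to similarity. Two similar members of $\mathcal S$ satisfy $\tilde\gamma(t)=A\gamma(\pm t+t_0)$ for some $A\in O(3)$. The rotations $A^{-1}RA$ and $R^{\pm1}$ then agree on the span of $\gamma$. That span has dimension at least $2$, so the two rotations are equal.

Thus $A$ lies in the group $O(2)\times O(1)$ of isometries preserving the axis. This group has four components, and the component of $A$ determines the sign $\pm$. So the members of $\mathcal S$ similar to a given one form at most four connected sets, and they meet at most four of the sets $\mathcal C_\omega(L)$.

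We obtain at least $(2^m-1)/(16m)$ similarity classes. Since $m=\lfloor\varepsilon W\rfloor$, this is at least $e^{\alpha\sqrt L}$ for a suitable $\alpha>0$.

**Proof of (c).** The formula $(g\gamma)(t)=R^{-1}\gamma(t+1/n)$ defines an action of $\mathbb Z/n$ on the compact space $\mathcal U(L)$. Let $\mathrm{Fix}$ be its fixed set.

The winding number about the axis is locally constant on $\mathrm{Fix}$, so $\mathcal S\cap\mathcal U(L)$ is open and closed in $\mathrm{Fix}$. Hence the sets $\mathcal C_\omega(L)$ are disjoint, nonempty, open and closed subsets of $\mathrm{Fix}$. This gives

$$\dim\check H^0(\mathrm{Fix};\mathbb F_n)\ge|\mathcal W| .$$

We now apply the Smith–Floyd inequality [Br, Chapter III, §7]. It states that when a group of prime order $n$ acts on a compact Hausdorff space $Z$ with fixed set $Z_0$,

$$\sum_i\dim\check H^i(Z_0;\mathbb F_n)\ \le\ \sum_i\dim\check H^i(Z;\mathbb F_n).$$

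Part (c) follows. $\square$

**Proof of Corollary 2.** The round circles in $\mathcal U$ form a copy of $SO(3)$. Suppose the identity of $\mathcal U(L)$ were homotopic to a map into this subspace. Then restriction would embed $\check H^*(\mathcal U(L);\mathbb F_n)$ in $H^*(SO(3);\mathbb F_n)$. The latter has dimension $2$, which contradicts (c). $\square$

## 7. Tangent-point energies

For $q>2$ and $\gamma\in\mathcal U$, put

$$E_q(\gamma)=\Big(\iint\kappa(\gamma(s),\gamma(t))^q\,ds\,dt\Big)^{1/q}.$$

Extend $E_q$ to be invariant under similarities and reparametrization. By Hölder's inequality and (F1), $E_q(\gamma)$ is nondecreasing in $q$ and tends to $\operatorname{Rop}(\gamma)$ as $q\to\infty$.

We use two facts from Blatt and Reiter [BR, §§1–2, with $p=2q$], building on [SM].

- **(T1)** A bound on $E_q(\gamma)$ gives a uniform Hölder bound on $\gamma'$ and a uniform bi-Lipschitz bound on $\gamma$. By Arzelà–Ascoli and Fatou's lemma, the sublevel sets of $E_q$ in $\mathcal U$ are therefore compact.
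- **(T2)** A knot $\gamma\in\mathcal U$ has finite energy exactly when it lies in the Sobolev space $W^{2-1/q,\,q}\subset C^1$. In that case the first variation $\delta E_q(\gamma;\zeta)$ exists for every $\zeta$ in this space and is linear in $\zeta$.

A knot is *critical* for $E_q$ if this first variation vanishes identically.

**Proof of Theorem 3.** Fix $W$ and $n$ such that (2) and Proposition 8 hold and $|\mathcal W|\ge4N$. Put $M=9.4\,nW$.

We claim that for all large $q$, no $\gamma\in\mathcal S$ with $E_q(\gamma)\le M$ has both a $W$-crossing and a triple point. Otherwise there are such knots $\gamma_i$ for exponents $q_i\to\infty$. Eventually $E_3(\gamma_i)\le M$, so by (T1) a subsequence converges to some $\gamma\in\mathcal S$. This limit has a $W$-crossing and a triple point. For each fixed $q$,

$$E_q(\gamma)\le\liminf_i E_q(\gamma_i)\le\liminf_i E_{q_i}(\gamma_i)\le M .$$

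Hence $\operatorname{Rop}(\gamma)\le M$, which contradicts Lemma 7. This proves the claim.

Fix such a large $q$ and a class $\omega\in\mathcal W$. As in Section 6, the knots with no triple point and with word $\omega$ form an open and closed subset of the compact space $\mathcal S\cap\{E_q\le M\}$. This subset is nonempty by Proposition 8, since $E_q\le\operatorname{Rop}$. A minimizer $\gamma$ of $E_q$ on it is a non-round local minimizer in $\mathcal S$.

Given a variation $\zeta$, put

$$\bar\zeta(t)=\frac1n\sum_{i=0}^{n-1}R^{-i}\zeta(t+i/n).$$

The knots $\gamma+s\bar\zeta$ are symmetric for small $|s|$. By (T2) and invariance,

$$\delta E_q(\gamma;\zeta)=\delta E_q(\gamma;\bar\zeta)=0 .$$

So $\gamma$ is critical. As in Section 6, at most four classes $\omega$ give mutually similar knots. We therefore obtain at least $N$ similarity classes. $\square$
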